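\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts,hyperref}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\R{\mathbb R}
\def\p{\partial}
\def\ve{\varepsilon}
\def\ls{\lesssim}
\def\dive{\operatorname{div}}
\newcommand{\w}[1]{\langle {#1} \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of global existence for 2-D wave maps equation\\ in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the paper [F. Hou, H. Yin, M. Yuan, Global existence for 2-D wave maps equation in exterior domains, arXiv:2501.18646], small solutions of systems of wave maps type outside a star-shaped planar obstacle, with Dirichlet boundary condition, are shown to be global and to obey three pointwise decay estimates and a local energy decay estimate. We derive the whole theorem from a single energy inequality, namely Morawetz's conformal estimate with a ghost weight. No fundamental solution, Fourier analysis or linear local energy decay theorem is used. The argument also removes the loss $\w{t+|x|}^{0.001}$ from the decay rates and lowers the regularity of the data from $H^{85}\times H^{84}$ to $H^9\times H^8$.

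\vskip 0.2 true cm
\noindent\textbf{Keywords.} Wave maps, exterior domain, null condition, conformal energy, ghost weight
\end{abstract}

\tableofcontents

\section{Introduction}

In local coordinates on an $M$-dimensional Riemannian target, a wave map $u=(u^1,\dots,u^M)$ solves
\begin{equation}\label{WM}
\Box u^I+\sum_{J,K=1}^M\Gamma^I_{JK}(u)Q_0(u^J,u^K)=0,
\end{equation}
where $\Box=\p_t^2-\Delta$ and $Q_0(f,g)=\p_tf\p_tg-\nabla f\cdot\nabla g$; see \cite{SS}. Normal coordinates make the Christoffel symbols vanish at $u=0$, so that the leading nonlinearity is cubic. Following Hou, Yin and Yuan \cite{HYY}, we also admit the null forms $Q_{\alpha\beta}(f,g)=\p_\alpha f\p_\beta g-\p_\beta f\p_\alpha g$ ($0\le\alpha,\beta\le2$) and consider the initial boundary value problem
\begin{equation}\label{NLW}
\left\{
\begin{aligned}
&\Box u^I=F^I:=\sum_{J,K,L=1}^M\sum_{\cQ\in\{Q_0,Q_{\alpha\beta}\}}C^{\cQ}_{IJKL}u^J\cQ(u^K,u^L)&&\text{in }(0,\infty)\times\cK,\\
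&u=0&&\text{on }(0,\infty)\times\p\cK,\\
&(u,\p_tu)(0,\cdot)=(\ve u_0,\ve u_1)&&\text{in }\cK.
\end{aligned}
\right.
\end{equation}
Here the coefficients are constants and $\cK=\R^2\setminus\cO$. The obstacle $\cO$ is compact, has smooth boundary, and is star-shaped with respect to the origin, which lies in its interior. The data vanish for $|x|\ge M_0$. They are called compatible up to order $2N+1$ if the functions $\p_t^ku(0,\cdot)$, $0\le k\le2N$, computed from \eqref{NLW} vanish on $\p\cK$. We prove

\begin{theorem}\label{thm1}
Let $N\ge4$. There are $\ve_0,C>0$ with the following property. If $0<\ve\le\ve_0$, the data are compatible up to order $2N+1$, and
\begin{equation}\label{data}
\|u_0\|_{H^{2N+1}(\cK)}+\|u_1\|_{H^{2N}(\cK)}\le1,
\end{equation}
then \eqref{NLW} has a global solution $u\in\bigcap_{j=0}^{2N+1}C^j([0,\infty),H^{2N+1-j}(\cK))$, and
\begin{subequations}\label{decay}
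\begin{align}
\sum_{|a|\le2N-4}|\p Z^au|&\le C\ve\w{x}^{-1/2}\w{t-|x|}^{-1},\label{decay:a}\\
\sum_{|a|\le2N-4}|\bar\p Z^au|&\le C\ve\w{x}^{-1/2}\w{t+|x|}^{-1},\label{decay:b}\\
\sum_{|a|\le2N-4}|Z^au|&\le C\ve\w{t+|x|}^{-1/2}.\label{decay:c}
\end{align}
\end{subequations}
Here $Z=\{\p,\Omega\}$, $\Omega=x_1\p_2-x_2\p_1$, $\bar\p=\nabla+\frac{x}{|x|}\p_t$ and $\w{x}=\sqrt{1+|x|^2}$. Moreover, for each $R>1$ and $\cK_R=\cK\cap\{|x|\le R\}$,
\begin{equation}\label{decay:LE}
\sum_{|a|\le2N+1}\|\p^au(t)\|_{L^2(\cK_R)}\le C_R\ve(1+t)^{-1}.
\end{equation}
\end{theorem}

\begin{remark}
{\it Theorem \ref{thm1} contains \cite[Theorem 1.1]{HYY}. There $N\ge42$, the four estimates hold for $|a|\le N$, $N$, $2N-29$ and $2N-27$ respectively, and the right hand sides of \eqref{decay:b} and \eqref{decay:c} carry an extra factor $\w{t+|x|}^{0.001}$.}
\end{remark}

\begin{remark}
{\it The proof also applies to the untruncated equation \eqref{WM} with $\Gamma(0)=0$. Indeed, under the bootstrap assumption \eqref{BA} the chain rule gives $|Z^b\Gamma(u)|\ls\sum_{c\le b}|Z^cu|$ for $|b|\le2N$, so the nonlinear estimate \eqref{nonlin} is unchanged.}
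\end{remark}

\begin{remark}
{\it An obstacle that is star-shaped about some other interior point is handled by a translation. This changes $\Omega$ by a constant vector field, the weights by bounded factors, and $\bar\p$ by $O(\w{x}^{-1})\p_t$. The last term is controlled by \eqref{decay:a}, since $\w{t+|x|}\ls\w{x}\w{t-|x|}$.}
\end{remark}

We recall the work closest to ours. For 2-D exterior problems, Kubo \cite{Kubo} obtained global solutions when the nonlinearity is cubic in $\p u$ and satisfies the null condition. The undifferentiated factor in \eqref{NLW} requires decay of $u$ itself. In \cite{HYY} this decay comes from the weighted $L^\infty$--$L^\infty$ estimates of \cite{HYY24}, which rest on linear local energy decay \cite{Vainberg} and on Littlewood--Paley theory. The rates are then improved in several rounds. Quadratic quasilinear equations are treated in \cite{HYY24,DHY,HY}. We know of no proof of \cite[Theorem 1.1]{HYY} other than the original one.

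Our proof belongs to a different line of work. Morawetz \cite{Morawetz} found that the conformal multiplier produces a boundary term of the right sign on a star-shaped obstacle. Keel, Smith and Sogge \cite{KSS} adapted her argument to 3-D null form equations. Without an obstacle, Wong \cite{Wong} treated 2-D wave maps by the conformal energy on hyperboloids and a logarithmic Hardy inequality; Lemma \ref{lem:hardy} below plays the same role on flat slices. The expression of the conformal energy as a sum of squares is classical, see \cite{AlinhacBook} and, for a 2-D application, \cite{Dong}. The ghost weight is due to Alinhac \cite{Alinhac}, and it has been combined with growing multipliers before, for instance in \cite{MS}. In particular, Lai, Ren and Xu \cite{LRX} combined it with the scaling multiplier to bound the lifespan of quadratic quasilinear waves outside a 2-D star-shaped obstacle. Commuting with $\p_t$, using elliptic regularity, and cutting off to the whole space are standard devices for exterior problems, see \cite{ST,Kubo}.

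The proof of Theorem \ref{thm1} has three steps, and each is carried out once.
\begin{enumerate}
\item The conformal energies of the $\p_t^ju$ stay bounded. By elliptic regularity this gives \eqref{decay:LE} with its final rate.
\item Cutting $u$ off near the obstacle creates a source of size $\ve/t$ in a fixed disc. The wave $v$ generated by such a source need not have bounded conformal energy, so we subtract it. Duhamel's principle shows that $v$ obeys \eqref{decay}.
\item The remainder solves an equation on all of $\R^2$ with a purely cubic source. We commute it with $Z$, apply the same energy inequality, and conclude by Sobolev embedding.
\end{enumerate}
The only results quoted without proof are local well-posedness (with finite propagation speed), elliptic regularity, and the usual Sobolev and Poincar\'e inequalities.

\vskip 0.2 true cm
\noindent\textbf{Notations:}
\begin{itemize}
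\item $r=|x|$, $\omega=x/r$, $(y_1,y_2)^\perp=(-y_2,y_1)$, $\p=(\p_0,\p_1,\p_2)=(\p_t,\nabla)$ and $Z^a=\p_t^{a_1}\p_1^{a_2}\p_2^{a_3}\Omega^{a_4}$. The order $b\le a$ on multi-indices is componentwise.
\item We fix $c_0>0$ and enlarge $M_0$ so that $\p\cK\subset\{c_0<r<M_0-1\}$. Star-shapedness means that $\lambda x\in\cK$ for $x\in\cK$ and $\lambda\ge1$. It implies $x\cdot n\ge0$ on $\p\cK$, where $n$ is the unit normal pointing into $\cK$.
\item \emph{From now on, time is translated so that the data are given at $t_0=M_0+1$.} We put $q=t-r$. All solutions, and all functions $\phi$ below, are supported in $\cC=\{t\ge t_0,\ q\ge1\}$. Pointwise estimates are meant on $\cC\cap\{r\ge c_0\}$, where
\[
1\le q\le t,\qquad r\le t\ls rq.
\]
On this set $r,q,t$ are comparable to the weights $\w{x},\w{t-|x|},\w{t+|x|}$ in the original time.
\item $S=t\p_t+x\cdot\nabla$, $L=(L_1,L_2)=t\nabla+x\p_t$, and
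\[
\Lambda\phi=(S\phi+\phi,\ L_1\phi,\ L_2\phi,\ \Omega\phi),\qquad
[\phi]=t^{1/2}|\phi|+r^{1/2}q|\p\phi|+r^{1/2}t|\bar\p\phi|.
\]
Thus $\|\Lambda\phi(t)\|_{L^2}^2$ is the conformal energy, and \eqref{decay} says that $[Z^au]\ls\ve$.
\item $\|\cdot\|_T$ is the norm of $L^2(\cC\cap([t_0,T]\times\cK))$, and $\mu=t^{-1/2}r^{-1}q^{-1/4}$.
\item Constants in $\ls$ depend only on $\cO$, $M_0$, $N$ and the system. Constants $C_R$ may also depend on $R$.
\end{itemize}

Section \ref{sect2} contains the linear estimates and the bootstrap assumption. The three steps are carried out in Section \ref{sect3}, and the bootstrap is closed in Section \ref{sect4}.

\section{Preliminaries and bootstrap assumption}\label{sect2}

\subsection{Local theory, null condition, Hardy inequality and Sobolev embedding}

We use the standard local theory in the following form (see \cite{DH,KSS}). For small compatible data as in Theorem \ref{thm1}, there is a unique maximal solution
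\[
u\in\bigcap_{j=0}^{2N+1}C^j([t_0,T^*),H^{2N+1-j}(\cK)).
\]
It is supported in $\cC$. If $T^*<\infty$, then $\sum_{|a|\le2N+1}\|\p^au(t)\|_{L^2(\cK)}$ is unbounded on $[t_0,T^*)$. Expressing time derivatives through the equation, one gets from \eqref{data} that
\begin{equation}\label{data'}
\sum_{|a|\le2N+1}\|\p^au(t_0)\|_{L^2(\cK)}\ls\ve.
\end{equation}
We also use the local elliptic estimate \cite[Chapter 8]{GT}: if $k\ge2$, $R\ge M_0$ and $f|_{\p\cK}=0$, then
\begin{equation}\label{ellip}
\|f\|_{H^k(\cK_R)}\le C_R\big(\|\Delta f\|_{H^{k-2}(\cK_{R+1})}+\|f\|_{H^1(\cK_{R+1})}\big)
\end{equation}
whenever the right hand side is finite.

\begin{lemma}[Null condition]\label{lem:null}
For $|a|\le2N$,
\begin{equation}\label{null}
tq^{3/4}|Z^aF|\ls\mu\sum_{b+c+d\le a}[Z^bu][Z^cu][Z^du].
\end{equation}
\end{lemma}
\begin{proof}
The difference $Z\cQ(f,g)-\cQ(Zf,g)-\cQ(f,Zg)$ is zero for $Z=\p$, and is a constant combination of the forms $Q_{\alpha\beta}(f,g)$ for $Z=\Omega$. Hence $Z^aF^I$ is a constant combination of terms $Z^bu^J\cQ(Z^cu^K,Z^du^L)$ with $b+c+d\le a$. When $\nabla=\bar\p-\omega\p_t$ is inserted in $\cQ(f,g)$, the terms $\p_tf\p_tg$ cancel. Therefore
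\[
|\cQ(f,g)|\ls|\bar\p f||\p g|+|\p f||\bar\p g|\ls(trq)^{-1}[f][g].
\]
It remains to use $|Z^bu|\le t^{-1/2}[Z^bu]$.
\end{proof}

The next two lemmas concern a fixed time and need no boundary condition.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
One has
\begin{equation}\label{frame}
q|\p\phi|+t|\bar\p\phi|\ls|\Lambda\phi|+|\phi|,\qquad\text{hence}\qquad[\phi]\ls r^{1/2}|\Lambda\phi|+t^{1/2}|\phi|.
\end{equation}
Let $\cD=\cK$ or $\cD=\{r>c_0\}$. Then for $r\omega\in\cD$,
\begin{equation}\label{ray}
tq^{1/2}|\phi(t,r\omega)|^2\ls\int_r^{t-1}|\Lambda\phi(t,\rho\omega)|^2\rho\,d\rho.
\end{equation}
Consequently, for any weight $m=m(t,r)\ge0$,
\begin{equation}\label{hardy}
\int_{\cD}m\,t|\phi|^2dx\ls\|\Lambda\phi\|^2_{L^2(\cD)}\int_{c_0}^{t-1}m\,r\,dr.
\end{equation}
\end{lemma}
\begin{proof}
Put $A=S\phi+\phi$ and $B=L\phi$. Then
\[
A\pm\omega\cdot B=(t\pm r)(\p_t\pm\p_r)\phi+\phi,\qquad\omega^\perp\cdot B=t\,\omega^\perp\cdot\nabla\phi.
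\]
Since $\bar\p=\omega(\p_t+\p_r)+\omega^\perp(\omega^\perp\cdot\nabla)$, this proves \eqref{frame}.

Next let $s=\sqrt{t^2-r^2}\ge\sqrt{tq}$. We have
\[
s\,\p_r(s\phi)=(t^2-r^2)\p_r\phi-r\phi=t\,\omega\cdot B-rA,
\]
so that $|\p_r(s\phi)|\ls(t/q)^{1/2}|\Lambda\phi|$. Integrate along the outward ray, which stays in $\cD$, up to the radius $t-1$, where $\phi=0$. The Cauchy--Schwarz inequality gives
\[
tq|\phi(t,r\omega)|^2\ls\int_r^{t-1}\frac{t\,d\rho}{\rho(t-\rho)}\int_r^{t-1}|\Lambda\phi(t,\rho\omega)|^2\rho\,d\rho.
\]
The first integral equals $\ln\frac{t-1}{r}+\ln q\le\ln(1+q/c_0)+\ln q\ls q^{1/2}$. This proves \eqref{ray}. To obtain \eqref{hardy}, drop the factor $q^{1/2}\ge1$ and integrate in polar coordinates.
\end{proof}

\begin{lemma}[Sobolev embedding]\label{lem:sob}
If $\phi(t,\cdot)$ is defined on all of $\R^2$, then for $r\ge c_0$,
\begin{align}
t^{1/2}q^{1/4}|\phi|&\ls\|\Lambda\phi\|_{L^2(\R^2)}+\|\Lambda\Omega\phi\|_{L^2(\R^2)},\label{sob1}\\
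{}[\phi]&\ls\sum_{|a|\le2}\|\Lambda Z^a\phi\|_{L^2(\R^2)}.\label{sob2}
\end{align}
\end{lemma}
\begin{proof}
Apply \eqref{ray} to $\phi$ and $\Omega\phi$, integrate in $\omega$, and use $H^1(\mathbb S^1)\subset L^\infty(\mathbb S^1)$. This gives \eqref{sob1}.

Let $\cD=\{r>c_0\}$. The same embedding and the inequality $r|f(r\omega)|^2\le2\int_r^\infty|f||\p_\rho f|\rho\,d\rho$ yield
\[
r^{1/2}|f|\ls\sum_{i,j\le1}\|\nabla^i\Omega^jf\|_{L^2(\cD)}.
\]
Take $f=\Lambda\phi$. We have $\Omega\Lambda\phi-\Lambda\Omega\phi=(0,-L_2\phi,L_1\phi,0)$, and $|\p_i\Lambda\psi-\Lambda\p_i\psi|\ls|\p\psi|$ for any $\psi$. Moreover, \eqref{frame} and \eqref{hardy} with $m=t^{-1}q^{-2}$ give
\[
\|\p\psi\|_{L^2(\cD)}\ls\|\Lambda\psi\|_{L^2(\cD)}+\|\psi/q\|_{L^2(\cD)}\ls\|\Lambda\psi\|_{L^2(\cD)}.
\]
Using this for $\psi=\phi$ and $\psi=\Omega\phi$, we bound $r^{1/2}|\Lambda\phi|$ by the right hand side of \eqref{sob2}. Now \eqref{sob2} follows from \eqref{frame} and \eqref{sob1}.
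\end{proof}

\subsection{Two linear estimates}

\begin{lemma}[Conformal energy with a ghost weight]\label{lem:energy}
Let $\cD=\cK$ or $\cD=\R^2$. Suppose that $\phi\in C([t_0,T],H^1_0(\cD))\cap C^1([t_0,T],L^2(\cD))$ is supported in $\cC$ and $\Box\phi\in L^2([t_0,T]\times\cD)$. Then
\begin{equation}\label{energy}
\sup_{t_0\le t\le T}\|\Lambda\phi(t)\|_{L^2(\cD)}\ls\|\Lambda\phi(t_0)\|_{L^2(\cD)}+\|tq^{3/4}\Box\phi\|_{L^2([t_0,T]\times\cD)}.
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $\phi$ is smooth in $t$ with values in $H^2\cap H^1_0$, and is supported in $q\ge1/2$. Write $\Lambda\phi=(A,B_1,B_2,D)$. Direct differentiation gives the symmetric system
\begin{align*}
\p_tA-\p_1B_1-\p_2B_2&=t\,\Box\phi,&\p_tB_1-\p_1A-\p_2D&=x_1\Box\phi,\\
\p_tD-\p_2B_1+\p_1B_2&=0,&\p_tB_2-\p_2A+\p_1D&=x_2\Box\phi.
\end{align*}
With $J=AB+DB^\perp$, its energy identity is Morawetz's conformal identity
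\[
\tfrac12\p_t|\Lambda\phi|^2-\dive J=(tA+x\cdot B)\Box\phi.
\]
Multiply by the Lipschitz weight $p=1+t^{-1/2}+q^{-1/2}\in[1,4]$. Since
\[
|\Lambda\phi|^2+2\omega\cdot J=(A+\omega\cdot B)^2+(D+\omega\cdot B^\perp)^2,
\]
we obtain
\begin{equation}\label{identity}
\tfrac12\p_t(p|\Lambda\phi|^2)-\dive(pJ)+\tfrac14P=p\,(tA+x\cdot B)\Box\phi,
\end{equation}
where
\[
P=t^{-3/2}|\Lambda\phi|^2+q^{-3/2}\big\{(A+\omega\cdot B)^2+(D+\omega\cdot B^\perp)^2\big\}.
\]
Because $q,r\le t$,
\[
|tA+x\cdot B|=|qA+r(A+\omega\cdot B)|\le(qt^{3/4}+rq^{3/4})P^{1/2}\le2tq^{3/4}P^{1/2}.
\]
So the right hand side of \eqref{identity} is at most $\frac14P+64\,t^2q^{3/2}|\Box\phi|^2$.

If $\cD=\cK$, then $\phi=\p_t\phi=0$ and $\nabla\phi=n\,\p_n\phi$ on $\p\cK$. There $A=(x\cdot n)\p_n\phi$ and $B=tn\,\p_n\phi$, whence
\[
-\int_\cK\dive(pJ)\,dx=\int_{\p\cK}p\,J\cdot n\,d\sigma=\int_{\p\cK}p\,t\,(x\cdot n)|\p_n\phi|^2d\sigma\ge0.
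\]
If $\cD=\R^2$, the divergence integrates to zero. In both cases, integrating \eqref{identity} gives \eqref{energy}.

In general, let $\phi_h(t)=\int\eta(\tau)\phi(t+h\tau)d\tau$ on $[t_0,T-h]$, where $\eta\in C_c^\infty(0,1)$, $\int\eta=1$ and $0<h\le1/2$. As $\Delta\phi_h=\p_t^2\phi_h-(\Box\phi)_h$, elliptic regularity shows that the case just treated applies to $\phi_h$. Let $h\to0$.
\end{proof}

The bound for $\p v$ in the next lemma is a version of an estimate proved in \cite{HYY24} by Littlewood--Paley theory. Here it follows from \eqref{energy}.

\begin{lemma}[Sources in a fixed disc]\label{lem:source}
Let $\Box v=G$ on $[t_0,T]\times\R^2$, with $G\in C([t_0,T],H^2)$. Suppose that $G$ and the Cauchy data of $v$ vanish for $r\ge M_0$. Then for $r\ge c_0$,
\begin{equation}\label{source}
[v]\ls\|v(t_0)\|_{H^3}+\|\p_tv(t_0)\|_{H^2}+\sup_{t_0\le\tau\le T}\tau\|G(\tau)\|_{H^2}.
\end{equation}
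\end{lemma}
\begin{proof}
Let $\Box\phi=0$ on $[t_0,\infty)\times\R^2$, with data supported in $r\le M_0$. Since $\Box$ commutes with $L$ and $\Omega$, and $\Box S=(S+2)\Box$, the components of $\Lambda\phi$ are free waves too. Apply \eqref{sob1} and \eqref{energy} to them and to $\phi$. By \eqref{frame},
\begin{equation}\label{free}
|\phi|+q|\p\phi|+t|\bar\p\phi|\ls|\phi|+|\Lambda\phi|\ls t^{-1/2}q^{-1/4}\big(\|\phi(t_0)\|_{H^3}+\|\p_t\phi(t_0)\|_{H^2}\big).
\end{equation}
This proves \eqref{source} when $G=0$. By linearity we may now assume that $v$ has zero data and $\|G(\tau)\|_{H^2}\le1/\tau$.

Let $\phi_\tau$ be the free wave with data $(0,G(\tau))$ at time $t_0$. Put $t'=t-\tau+t_0$ and $q'=t'-r$. Duhamel's principle reads
\[
(v,\p v)(t,x)=\int_{t_0}^t(\phi_\tau,\p\phi_\tau)(t',x)\,d\tau.
\]
Only the set $E=\{\tau\in[t_0,t]:q'\ge1\}$ contributes. On $E$ we have $r\le t'$. Since $t-t'=q-q'=\tau-t_0$ and $q'\le t'$, we also have
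\[
1\le\frac t{t'}\le\frac q{q'}\le1+\frac{\tau}{q'}.
\]
Therefore \eqref{free} gives
\begin{align*}
[v]&\ls\int_E\frac1{\tau(q')^{1/4}}\Big\{\Big(\frac t{t'}\Big)^{1/2}+\frac q{q'}+\frac t{t'}\Big\}d\tau
\ls\int_E\Big\{\frac1{\tau(q')^{1/4}}+\frac1{(q')^{5/4}}\Big\}d\tau\\
&\ls\int_E\big\{\tau^{-5/4}+(q')^{-5/4}\big\}d\tau\ls1.\qedhere
\end{align*}
\end{proof}

\subsection{Bootstrap assumption}

Let $t_0<T<T^*$. We assume that
\begin{equation}\label{BA}
\sum_{|a|\le N}[Z^au]\le\ve_1\qquad\text{on }[t_0,T]\times\cK,
\end{equation}
where $\ve_1\in(0,1)$ is a small constant. No implicit constant depends on $T$, $\ve$ or $\ve_1$.

In \eqref{null}, at most one of $|b|,|c|,|d|$ exceeds $N$. So \eqref{BA} implies
\begin{equation}\label{nonlin}
tq^{3/4}|Z^aF|\ls\ve_1^2\,\mu\sum_{b\le a}[Z^bu],\qquad|a|\le2N.
\end{equation}
The following lemma lets us control the right hand side either by a pointwise bound or by a conformal energy.

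\begin{lemma}\label{lem:mu}
One has
\begin{equation}\label{mu}
\|\mu\|_T\ls1,\qquad\|\mu[\phi]\|_T\ls\sup_{t_0\le t\le T}\|\Lambda\phi(t)\|_{L^2(\cK)}.
\end{equation}
\end{lemma}
\begin{proof}
Splitting the integral at $r=t/2$, we find
\[
\int_{c_0}^{t-1}\mu^2r\,dr=\frac1t\int_{c_0}^{t-1}\frac{dr}{r(t-r)^{1/2}}\ls t^{-3/2}\ln t.
\]
This is integrable in $t$, which gives the first bound. Also $r\mu^2\ls t^{-1}(rq)^{-1/2}\ls t^{-3/2}$. By \eqref{frame} and \eqref{hardy} with $m=\mu^2$,
\[
\int_\cK\mu^2[\phi]^2dx\ls\int_\cK\big(r\mu^2|\Lambda\phi|^2+\mu^2t|\phi|^2\big)dx\ls t^{-3/2}\ln t\,\|\Lambda\phi(t)\|_{L^2(\cK)}^2.
\]
Integration in $t$ gives the second bound.
\end{proof}

\section{Energy estimates}\label{sect3}

Throughout this section, $u$ is the local solution, \eqref{BA} holds, and $\ve_1$ is sufficiently small, independently of $T$ and $\ve$. Suprema in $t$ are taken over $[t_0,T]$. They are finite because $T<T^*$.

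\subsection{Conformal energy of the time derivatives and decay of the local energy}

\begin{lemma}\label{lem:local}
For $R\ge M_0$ and $t_0\le t\le T$,
\begin{equation}\label{local}
\sum_{|a|\le2N+1}\|\p^au(t)\|_{L^2(\cK_R)}\le C_R\,\ve\,t^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $U=\sum_{j\le2N}\sup_t\|\Lambda\p_t^ju\|_{L^2(\cK)}$. Each $\p_t^ju$ satisfies the Dirichlet condition. For $Z^a=\p_t^j$, the right hand side of \eqref{nonlin} involves only the $[\p_t^iu]$ with $i\le j$. Thus \eqref{energy}, \eqref{data'}, \eqref{nonlin} and \eqref{mu} give
\[
U\ls\ve+\ve_1^2\sum_{j\le2N}\|\mu[\p_t^ju]\|_T\ls\ve+\ve_1^2U.
\]
For small $\ve_1$ it follows that $U\ls\ve$.

We now show by induction on $k$ that
\begin{equation}\label{induct}
\|\p_t^ju\|_{H^k(\cK_R)}\le C_R\,\ve\,t^{-1}\qquad\text{for all $R\ge M_0$ and $j+k\le2N+1$}.
\end{equation}
Let $\phi=\p_t^ju$ with $j\le2N$. On $\cC\cap\{r\le R\}$ we have $t\le(1+R)q$. By \eqref{frame} and \eqref{hardy} with $m=t^{-1}\mathbf 1_{\{r\le R\}}$,
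\[
t\|\p\phi\|_{L^2(\cK_R)}\le C_R\big(\|\Lambda\phi\|_{L^2(\cK)}+\|\phi\|_{L^2(\cK_R)}\big)\le C_R\|\Lambda\phi\|_{L^2(\cK)}\le C_R\,\ve.
\]
Since $\phi|_{\p\cK}=0$, Poincar\'e's inequality gives the same bound for $t\|\phi\|_{L^2(\cK_R)}$. This proves \eqref{induct} for $k=0,1$.

Let $k\ge2$. As $[\phi]\ls t^{3/2}(|\phi|+|\p\phi|)$, estimate \eqref{nonlin} implies $|\p^aF|\ls\sum_{b\le a}(|\p^bu|+|\p\p^bu|)$. Hence \eqref{ellip} and $\Delta\p_t^ju=\p_t^{j+2}u-\p_t^jF$ yield
\[
\|\p_t^ju\|_{H^k(\cK_R)}\le C_R\Big(\|\p_t^{j+2}u\|_{H^{k-2}(\cK_{R+1})}+\sum_{i\le j+1}\|\p_t^iu\|_{H^{k-1}(\cK_{R+1})}\Big).
\]
The induction hypothesis applies to every term on the right.
\end{proof}

\subsection{Conformal energy of the vector field derivatives}

Fix a smooth radial function $\chi$ with $\chi=0$ for $r\le M_0-1$ and $\chi=1$ for $r\ge M_0$. Extended by zero, $\chi u$ satisfies
\[
\Box(\chi u)=\chi F+G\quad\text{on }[t_0,T]\times\R^2,\qquad G=-2\nabla\chi\cdot\nabla u-(\Delta\chi)u.
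\]
Let $v$ solve $\Box v=G$ on $[t_0,T]\times\R^2$ with zero data at $t_0$, and put $w=\chi u-v$. Then
\begin{equation}\label{split}
\Box w=\chi F\quad\text{on }\R^2,\qquad u-w=(1-\chi)u+v\quad\text{on }\cK.
\end{equation}
The source $G$ belongs to $\bigcap_{j\le2N}C^j([t_0,T],H^{2N-j})$ and vanishes for $r\ge M_0$. So $v$ and $w$ belong to $\bigcap_{j\le2N+1}C^j([t_0,T],H^{2N+1-j}(\R^2))$ and are supported in $\cC$. From \eqref{data'} and $\p_t^2v=\Delta v+G$ we get
\begin{equation}\label{data''}
\sum_{|a|\le2N+1}\big(\|\p^av(t_0)\|_{L^2(\R^2)}+\|\p^aw(t_0)\|_{L^2(\R^2)}\big)\ls\ve.
\end{equation}

\begin{lemma}\label{lem:Z}
One has
\begin{gather}
\sum_{|a|\le2N-2}[Z^a(u-w)]\ls\ve\qquad\text{on }[t_0,T]\times\cK,\label{u-w}\\
W:=\sum_{|a|\le2N-2}\sup_t\|\Lambda Z^aw\|_{L^2(\R^2)}\ls\ve.\label{W}
\end{gather}
\end{lemma}
\begin{proof}
Let $|a|\le2N-2$. The coefficients of $Z$ are bounded for $r\le M_0$. By the embedding $H^2(\cK_{M_0})\subset L^\infty(\cK_{M_0})$ and \eqref{local},
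\[
[Z^a((1-\chi)u)]+t\|Z^aG(t)\|_{H^2(\R^2)}\ls t\sum_{|b|\le2N+1}\|\p^bu(t)\|_{L^2(\cK_{M_0})}\ls\ve.
\]
Since $\Box Z^av=Z^aG$, Lemma \ref{lem:source} and \eqref{data''} give $[Z^av]\ls\ve$. In view of \eqref{split}, this proves \eqref{u-w}.

Next apply \eqref{energy} on $\R^2$ to $\Box Z^aw=Z^a(\chi F)$. This source is supported in $\cK$ and is bounded by a multiple of $\sum_{b\le a}|Z^bF|$. By \eqref{data''}, \eqref{nonlin}, \eqref{u-w} and both parts of \eqref{mu},
\[
W\ls\ve+\ve_1^2\sum_{|a|\le2N-2}\big(\|\mu[Z^a(u-w)]\|_T+\|\mu[Z^aw]\|_T\big)\ls\ve+\ve_1^2(\ve+W).
\]
For small $\ve_1$ this gives \eqref{W}.
\end{proof}

\section{Pointwise estimates and proof of Theorem \ref{thm1}}\label{sect4}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\ve_1$ so small that Section \ref{sect3} applies, and suppose that \eqref{BA} holds. A product $Z^bZ^a$ is a constant combination of the $Z^c$ with $|c|\le|a|+|b|$. So \eqref{sob2} and \eqref{W} give $[Z^aw]\ls\ve$ for $|a|\le2N-4$. Adding \eqref{u-w}, we obtain
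\begin{equation}\label{final}
\sum_{|a|\le2N-4}[Z^au]\le C_1\ve\qquad\text{on }[t_0,T]\times\cK,
\end{equation}
with $C_1$ independent of $T$ and $\ve$.

By Sobolev embedding, $\sup_{x\in\cK}\sum_{|a|\le N}[Z^au](t,x)$ is continuous on $[t_0,T^*)$. By \eqref{data'} it is at most $C_1\ve$ at $t=t_0$, after enlarging $C_1$. Take $\ve_0\le\ve_1/(2C_1)$. Since $N\le2N-4$, estimate \eqref{final} improves \eqref{BA} by a factor $2$. By continuity, \eqref{BA} holds for every $T<T^*$, and therefore so do \eqref{local} and \eqref{final}.

If $T^*$ were finite, $u$ would be supported in $r\le T^*$. Then \eqref{local} with $R=T^*$ would bound $\sum_{|a|\le2N+1}\|\p^au(t)\|_{L^2(\cK)}$ on $[t_0,T^*)$, contrary to the local theory. Hence $T^*=\infty$. In the original time variable, \eqref{final} is \eqref{decay:a}--\eqref{decay:c}, and \eqref{local} gives \eqref{decay:LE}.
\end{proof}

\end{document}
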